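\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[paper=a4paper, margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\EE{\mathbb{E}}
\def\Aff{\mathbb{A}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Phylogenetic degrees for all finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{group-based model, degree of a toric variety, polytope, volume, corner polyhedron}

\begin{abstract}
A finite abelian group $G$ and a tree determine a projective toric variety, whose degree is called the phylogenetic degree. For the $n$-claw tree, Dinu and Vodi\v{c}ka computed it when $G$ is $\ZZ_2$, $\ZZ_2\times\ZZ_2$ or $\ZZ_3$. We give a formula for every $G$ and every $n>(|G|-1)^2$, in terms of finitely many polytopes that do not depend on $n$. We deduce that the degrees satisfy a linear recurrence with polynomial coefficients and that, for fixed $G$, the degree for an arbitrary tree can be computed in polynomial time. We also prove a closed formula for $\ZZ_4$, an estimate that is uniform in $G$ and $n$, and two-term asymptotics for every $G$.
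\end{abstract}

\maketitle

\section{Introduction}

A group-based model describes mutations along a tree $T$ by transition matrices that are invariant under a finite abelian group $G$. After a Fourier transform, the distributions at the leaves are parametrized by monomials. They therefore define a projective toric variety $X_{G,T}$ with a polytope $P_{G,T}$, see \cite{ss}. For the tree with one node and $n$ leaves we write $X_{G,n}$ and $P_{G,n}$. The \emph{phylogenetic degree} $\deg X_{G,T}$ is a normalized volume of $P_{G,T}$.

Dinu and Vodi\v{c}ka found formulas for $\deg X_{G,n}$ when $G\in\{\ZZ_2,\ZZ_2\times\ZZ_2,\ZZ_3\}$ in \cite{claw}, and recursions for $\ZZ_2$ and arbitrary trees in \cite{jc}. For $\ZZ_2$ and trivalent trees, the Hilbert polynomial had been determined in \cite{bw}. Computations for small trees appear in \cite{dbm,ggs}. The method of \cite{claw} removes from a product of simplices the pieces cut off by the facets of $P_{G,n}$, so it needs a list of these facets. They become complicated for larger groups, as the work \cite{rh} on the same polytopes in coding theory shows. We treat all groups by a method that needs no such list. It compares $P_{G,n}$ with variants of Gomory's corner polyhedra \cite{gomory}.

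The paper is organized as follows. Throughout, $q=|G|\ge2$, $d=q-1$, $k=d^2$ and $n\ge 3$. Section~\ref{prel} collects the tools. In Section~\ref{claws} we prove the general formula (Corollaries~\ref{main} and~\ref{rec}).

\medskip
\noindent{\bf Theorem.} For every $G$ and every $n>k$,
\begin{equation}\label{formula}
\deg X_{G,n}=\frac{(dn)!}{q}\Bigg(\frac1{d!^{\,n}}+\sum_{K\lneq G}\sum_{j=0}^{k}(-1)^{k-j}\binom nj\binom{n-j-1}{k-j}|G/K|^{n-j-1}I_{K,j}(n-j)\Bigg).
\end{equation}
Here $I_{K,j}(m)$, defined in \eqref{integral}, is the integral of an explicit polynomial over an explicit signed sum of polytopes that is independent of $m$. The sequence $(\deg X_{G,n})_{n\ge3}$ satisfies a linear recurrence with polynomial coefficients.

\medskip
In Section~\ref{trees} we pass to arbitrary trees, with no bound on the valencies (Theorem~\ref{polytime}).

\medskip
\noindent{\bf Theorem.} For every fixed $G$, the number $\deg X_{G,T}$ can be computed in time polynomial in the size of $T$.

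\medskip
In Section~\ref{z4} we obtain a closed formula for the one group of order at most four that is not covered by \cite{claw} (Corollary~\ref{degz4}).

\medskip
\noindent{\bf Theorem.} For every $n\ge3$, the degree of $X_{\ZZ_4,n}$ is
\begin{multline}\label{z4formula}
\frac{(3n)!}{4\cdot6^n}-2^{n-3}\sum_{i=0}^n(-2)^i\binom ni\frac{(3n)!}{(2n+i)!}\\
-4^{n-2}\Bigg(4^n-n2^{n+3}-2n^3+10n^2+2\sum_{i=0}^{n-1}\binom{n-1+i}{i}(3^{n-i}-1)\Bigg).
\end{multline}

In Section~\ref{asym} we determine the size of the degrees (Theorems~\ref{uniform} and~\ref{second}).

\medskip
\noindent{\bf Theorem.} Write $\deg X_{G,n}=\frac{(dn)!}{q\cdot d!^{\,n}}(1-\delta_{G,n})$. There is an absolute constant $c_0>0$ such that
$$n^{-dn}\le\delta_{G,n}\le n^{-c_0dn}\qquad\text{for all $G$ and all $n\ge3$.}$$
Let $p$ be the least prime dividing $q$, let $\kappa=q/p$, and let $s$ be the number of elements of order $p$ in $G$. For fixed $G$ and $n\to\infty$,
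\begin{equation}\label{asymptotic}
\delta_{G,n}\sim s\,p^{n-1}\,\frac{e^{-(\kappa-1)(1+\frac12+\dots+\frac1{p-1})}}{((q-\kappa)n)!}\left(\frac{d!}{(\kappa-1)!}\right)^n\left(\frac{(p-1)^{p-1}}{(p-1)!}\right)^{\kappa n}.
\end{equation}

For each $G$, formula \eqref{formula} leaves out the finitely many values $n\le k$. In that range our result for general $G$ is the uniform estimate, not an exact formula.

\section{Preliminaries}\label{prel}

\subsection{The defining polytope}
Let $[n]=\{1,\dots,n\}$ and $\NN=\{0,1,\dots\}$. Let $\Aff_G=\{x\in\RR^G:\sum_gx_g=1\}$, and let $\Delta_G\subset\Aff_G$ be the simplex with vertices $e_g$, $g\in G$. Forgetting one coordinate identifies $\Aff_G$ with $\RR^d$, and the resulting volume $V$ does not depend on the choice of coordinate. The lattice volume in $\RR^m$ is $V_{\ZZ^m}=m!\,V$.

Let $T$ be a tree with edge set $E$ and a nonempty set $N$ of nodes (inner vertices), all of valency at least three. Direct the edges away from a chosen leaf. A \emph{flow} is a map $\phi:E\to G$ such that at each node the incoming label is the sum of the outgoing labels. Put $x(\phi)=(e_{\phi(\eps)})_{\eps\in E}$. By \cite{ss}, $X_{G,T}$ is the projective toric variety of the points $x(\phi)$, and $P_{G,T}\subset\Delta_G^E$ is their convex hull. For the claw tree we change the sign of the incoming label, so that
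$$P_{G,n}=\conv\{(e_{g_1},\dots,e_{g_n}):g_1+\dots+g_n=0\}.$$

A point $x=(x^\eps)$ lies in $P_{G,T}$ exactly when the $x^\eps$ are the marginal distributions of a random flow. Such a flow can be built node by node, choosing the outgoing labels conditionally on the incoming one. Hence $x\in P_{G,T}$ if and only if, at every node, the adjacent $x^\eps$ form a point of the polytope of the corresponding claw.

\begin{Lemma}\label{index}
The polytope $P_{G,T}$ has dimension $d|E|$, and $\deg X_{G,T}=(d|E|)!\,q^{-|N|}\,V(P_{G,T})$.
\end{Lemma}
\begin{proof}
The degree is the volume normalized by the lattice that the differences of the $x(\phi)$ generate \cite[Theorem 4.16]{sturmfels}. Let $M=\{z\in\ZZ^G:\sum z_g=0\}$. The surjection $M\to G$, $z\mapsto\sum z_gg$, has kernel generated by the vectors $e_{g+h}-e_g-e_h+e_0$. Given an edge $\eps$, choose two paths between leaves whose only common edge is $\eps$. Let $\phi,\phi'$ be the flows supported on them with labels $g,h$ on $\eps$. Then $x(\phi+\phi')-x(\phi)-x(\phi')+x(0)$ is the above generator, placed on $\eps$. So our lattice is the full preimage in $M^E$ of the group of flows, which has index $q^{|N|}$ in $G^E$.
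\end{proof}

\subsection{Valuations and M\"obius inversion}
We write $[Q]$ for the indicator function of $Q$. The vector space spanned by the indicator functions of polyhedra has the following properties \cite[Chapters 2, 3 and 8]{barvinok}.
\begin{itemize}
\item There is a linear functional, the Euler characteristic, equal to $1$ on every nonempty polyhedron.
\item The Minkowski sum extends to a bilinear operation.
\item (Lawrence, Khovanskii--Pukhlikov) There is a linear map $\cL$ to meromorphic functions such that $\cL[Q](\xi)=\int_Qe^{\langle\xi,x\rangle}dx$ for every polytope $Q$, and $\cL[Q]=0$ if $Q$ contains a line.
\end{itemize}
A function in this space with bounded support is a combination of indicator functions of polytopes. Thus $\cL$ gives its usual Laplace transform, and if this is zero, the function vanishes almost everywhere.

For a finite abelian group $L$, let $\mu(L)=\mu(0,L)$ be the M\"obius function of its lattice of subgroups. Weisner's theorem \cite[Corollary 3.9.3, in dual form]{stanley} says that for a nonzero element $c$ of a finite abelian group $M$,
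\begin{equation}\label{weisner}
\sum_{L\le M,\ L+\langle c\rangle=M}\mu(L)=0.
\end{equation}

\section{Phylogenetic degrees of \texorpdfstring{$X_{G,n}$}{X(G,n)}}\label{claws}

Here is the idea. In a vertex of $P_{G,n}$, each leaf carries one group element. We keep this rule for the leaves in a set $J$ and let the others carry arbitrary multisets. The relaxed leaves can then be merged into one, which leaves a polyhedron independent of $n$. A M\"obius inversion over subgroups removes its unbounded part. We show that the result is a polynomial of degree at most $k$ in the indicator vector of $J$, and we recover the case $J=[n]$ by interpolation.

Assume $n>k$. Let $A$ be a nontrivial quotient of $G$, let $r=|A|$ and $A^*=A\setminus\{0\}$. For $j\ge0$ and a coset $B$ of a subgroup of $A$, define
$$Q_j(B)=\conv\Big\{(e_{g_1},\dots,e_{g_j},y):g_i\in A,\ y\in\NN^{A^*},\ \sum_ig_i+\sum_cy_c\,c\in B\Big\}\subset\Delta_A^j\times\RR_{\ge0}^{A^*}.$$
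The condition on $y$ is periodic modulo $r$, so $Q_j(B)$ is the sum of a lattice polytope and the orthant $\RR^{A^*}_{\ge0}$. For $b\neq0$, $Q_0(\{b\})$ is Gomory's master corner polyhedron. For $b\in A$ put
$$\psi^b_{A,j}=\sum_{L\le A}\mu(L)\,[Q_j(b+L)].$$

For $a\in A$, let $C_a=\{x\in\Aff_A:x_c\ge0\text{ for all }c\ne a\}$ be the tangent cone of $\Delta_A$ at $e_a$. For a lattice point $x\in\Aff_A^n$, put $\sigma(x)=\sum_{i,c}x^i_c\,c\in A$. For $J\subset[n]$, $a\in A^{[n]\setminus J}$ and $L\le A$, define
$$\Pi_{J,a}=\Delta_A^J\times\prod_{i\notin J}C_{a_i},\qquad Q^L_{J,a}=\conv\{x\in\Pi_{J,a}\text{ a lattice point}:\sigma(x)\in L\},$$
$$\Phi^A_J=\sum_{a\in A^{[n]\setminus J}}\ \sum_{L\le A}\mu(L)\,[Q^L_{J,a}].$$
By periodicity, $Q^L_{J,a}$ is a polyhedron with the same recession cone as $\Pi_{J,a}$.

\begin{Lemma}\label{merge}
Let $J\ne[n]$ and $x\in\Pi_{J,a}$. Put $b=-\sum_{i\notin J}a_i$, $x^J=(x^i)_{i\in J}$, and $y_c=\sum_{i\notin J}x^i_{a_i+c}$ for $c\in A^*$. Then $x\in Q^L_{J,a}$ if and only if $(x^J,y)\in Q_{|J|}(b+L)$.
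\end{Lemma}
\begin{proof}
For a lattice point with $x^i=e_{g_i}$ for $i\in J$, we have $\sigma(x)=\sum_{i\in J}g_i+\sum_cy_cc-b$. This proves one direction. Conversely, write $(x^J,y)$ as the mean of a random point $(X,Y)$ of the set defining $Q_{|J|}(b+L)$. For each $c$, choose independently an index $i\notin J$ with probability $x^i_{a_i+c}/y_c$ (arbitrarily if $y_c=0$), and place all of $Y_c$ in the coordinate $a_i+c$ of that factor. Together with $X$, this determines a random lattice point of $\Pi_{J,a}$ with $\sigma\in L$ and mean $x$.
\end{proof}

\begin{Lemma}\label{bounded}
If $y_c\ge r$ for some $c$, then $\psi^b_{A,j}(u,y)=0$. Consequently every $\Phi_J^A$ has bounded support.
\end{Lemma}
\begin{proof}
Suppose that $(u,y)\in Q_j(b+L+\langle c\rangle)$, and write it as a convex combination of defining points. In each of them, replace the coordinate $y_c$ by an integer in $[0,r)$ that moves the sum into $b+L$. We get a point of $Q_j(b+L)$ that differs from $(u,y)$ only by a smaller value of $y_c$. Hence $(u,y)\in Q_j(b+L)$. So membership of $(u,y)$ in $Q_j(b+L)$ depends only on $L+\langle c\rangle$, and \eqref{weisner} gives the first claim. The second follows from Lemma~\ref{merge} if $J\neq[n]$, and is clear if $J=[n]$.
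\end{proof}

Now fix $v\in A^n$ and $L\le A$, and use the coordinates $z^i_c=x^i_{v_i+c}$, where $i\in[n]$ and $c\in A^*$. Let $\Gamma_J=\Gamma_J(v,L)$ be the sum of the nonnegative orthant and the convex hull of the lattice points $z\ge0$ that satisfy
\begin{equation}\label{tokens}
\sum_iv_i+\sum_{i,c}z^i_c\,c\in L,\qquad\sum_cz^i_c\le1\ \text{ for }i\in J.
\end{equation}
For a linear form $f(z)=\sum f^i_cz^i_c$ with nonnegative coefficients, let $h_J(f)$ be its minimum on $\Gamma_J$.

\begin{Lemma}\label{local}
\begin{itemize}
\item[(a)] For every such $f$ there is $W\subset[n]$ with $|W|\le k$ such that $h_J(f)$ depends only on $J\cap W$.
\item[(b)] If $I\subset[n]$ and $|I|>k$, then $\sum_{J\subset I}(-1)^{|J|}[\Gamma_J]=0$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) For $c\in A^*$, let $W_c$ consist of $r-1$ indices $i$ with the smallest values $f^i_c$, and let $W=\bigcup_cW_c$. View a solution of \eqref{tokens} as a multiset of tokens $(i,c)$. Any $r$ elements of $A$ contain a nonempty subfamily with sum zero, so some minimizer has at most $r-1$ tokens. If one of its tokens $(i,c)$ has $i\notin W_c$, then some index in $W_c$ carries no token, and we move the token there. This preserves \eqref{tokens} and does not increase $f$. So the minimum is attained at a solution supported on $W$, and the set of these solutions depends only on $J\cap W$.

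(b) Fix a point $z$. For $\eta>0$, let $\Sigma_J$ be the set of nonnegative forms $f$ with coefficient sum $1$ and $h_J(f)\ge f(z)+\eta$. This is a polytope, because $h_J$ is a minimum of finitely many linear functions of $f$. By separation, we can choose $\eta$ so small that, for all $J$, $\Sigma_J$ is nonempty exactly when $z\notin\Gamma_J$. For a given $f$, adding or removing an element of $I\setminus W$ does not change $h_J(f)$. Therefore $\sum_{J\subset I}(-1)^{|J|}[\Sigma_J]=0$. Taking Euler characteristics gives $\sum_{J\subset I}(-1)^{|J|}(1-[\Gamma_J](z))=0$, which is the claim.
\end{proof}

\begin{Lemma}\label{interpolation}
Put $\lambda_j=(-1)^{k-j}\binom{n-j-1}{k-j}$. Then $\Phi^A_{[n]}=\sum_{|J|\le k}\lambda_{|J|}\Phi^A_J$ almost everywhere.
\end{Lemma}
\begin{proof}
We localize at the vertices, as in Brion's formula. For $\emptyset\ne S\subset A$, let $D_S$ be the cone of all $z\in\RR^A$ with $\sum z_c=0$ and $z_c\ge0$ for $c\notin S$. The negative coordinates of a nonzero vector with sum zero form a nonempty proper subset of $A$. Hence
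$$[\{0\}]=\sum_{S\ne\emptyset}(-1)^{|S|-1}[D_S].$$
Take the Minkowski sum of $[Q^L_{J,a}]$ with this identity in each factor $i\in J$. A term in which some $|S|\ge2$ contains a line. The other terms are the $[\Gamma_J(v,L)]$, where $v$ runs over the extensions of $a$ to $[n]$. Therefore
$$\cL\Phi^A_J=\sum_{v\in A^n}\sum_{L\le A}\mu(L)\,\cL[\Gamma_J(v,L)].$$
Let $\Theta_I=\sum_{J\subset I}(-1)^{|I|-|J|}\Phi_J^A$. If $|I|>k$, then $\cL\Theta_I=0$ by Lemma~\ref{local}, so $\Theta_I=0$ almost everywhere by Lemma~\ref{bounded}. Thus $\Phi^A_{[n]}=\sum_I\Theta_I=\sum_{|I|\le k}\Theta_I$ almost everywhere. If $|J|=j$, the coefficient of $\Phi^A_J$ in the last sum is $\sum_{t=0}^{k-j}(-1)^t\binom{n-j}t=\lambda_j$.
\end{proof}

We now integrate, with polynomial weights that will be needed in Section~\ref{trees}. Let $K\lneq G$, $A=G/K$ and $\kappa=|K|$. Let $\pi_K:\Delta_G\to\Delta_A$ add the coordinates in each coset. For a polynomial $\varphi$ on $\Aff_G$, let $\varphi^K$ be the density of the image of $\varphi\,dx$ under $\pi_K$. By Dirichlet's integral,
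\begin{equation}\label{dirichlet}
\Big(\prod_{g\in G}\frac{x_g^{m_g}}{m_g!}\Big)^K=\prod_{c\in A}\frac{u_c^{M_c}}{M_c!},\qquad M_c=\kappa-1+\sum_{g\in c}m_g.
\end{equation}
So $\varphi^K$ is a polynomial, and we regard it as a function on all of $\Aff_A$.

Define a linear map $\cB$ on the polynomials in $t=(t_c)_{c\in A^*}$ that are divisible by $\prod t_c$ by
$$\cB\Big(\prod_ct_c^{m_c}\Big)=\prod_c\frac{y_c^{m_c-1}}{(m_c-1)!}.$$
By the beta integral, $\cB$ turns products into convolutions on $\RR^{A^*}_{\ge0}$. For $a\in A$, let $F_a(\varphi^K)$ be the polynomial in $t$ whose image under $\cB$ is $\varphi^K$, written in the coordinates $y_c=u_{a+c}$, $c\in A^*$.

\begin{Theorem}\label{weighted}
For $n>k$ and polynomials $\varphi_1,\dots,\varphi_n$ on $\Aff_G$,
\begin{multline*}
\int_{P_{G,n}}\prod_i\varphi_i(x^i)\,dx=\prod_i\int_{\Delta_G}\varphi_i\\
+\sum_{K\lneq G}\sum_{|J|\le k}\lambda_{|J|}\sum_{b\in G/K}\int\psi^b_{G/K,|J|}(u,y)\prod_{i\in J}\varphi_i^K(u^i)\ \cB\Big(\sum_a\prod_{i\notin J}F_{a_i}(\varphi_i^K)\Big)(y)\,du\,dy,
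\end{multline*}
where $a$ runs over the elements of $(G/K)^{[n]\setminus J}$ with sum $-b$.
\end{Theorem}
\begin{proof}
For $L\le G$, let $P^L$ be the convex hull of the vertices of $\Delta_G^n$ with sum in $L$. If $K\le L$, then $P^L$ is the preimage under $\pi_K^n$ of the corresponding polytope for $L/K\le G/K$. Indeed, a random tuple of cosets with marginals $\pi_K(x^i)$ lifts to a random tuple with marginals $x^i$, by choosing each entry conditionally on its coset. M\"obius inversion now gives, on $\Delta_G^n$,
$$[P_{G,n}]=\sum_{K\le L\le G}\mu(L/K)[P^L]=1+\sum_{K\lneq G}\Phi^{G/K}_{[n]}\circ\pi_K^n.$$
With $A=G/K$, the term of $K$ contributes $\int\Phi^A_{[n]}\prod_i\varphi_i^K$. This integral may be taken over $\Aff_A^n$, since $\Phi^A_{[n]}$ vanishes outside $\Delta_A^n$. Substitute Lemma~\ref{interpolation}. By Lemma~\ref{merge}, the summand of $\Phi^A_J$ indexed by $a$ equals $\psi^b_{A,|J|}(x^J,y)$ on $\Pi_{J,a}$ and vanishes elsewhere. Its support is bounded by Lemma~\ref{bounded}. Integrating over the factors $i\notin J$ with $y$ fixed gives the convolution of the functions $\cB(F_{a_i}(\varphi_i^K))$, as claimed.
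\end{proof}

For $\varphi=1$, formula \eqref{dirichlet} gives $\varphi^K=\omega_K$, where $\omega_K(u)=\prod_{c\in A}u_c^{\kappa-1}/(\kappa-1)!$. Expanding $u_a^{\kappa-1}=(1-\sum y_c)^{\kappa-1}$, we see that $F_a(\omega_K)$ does not depend on $a$ and equals
$$F_K=\sum_{\beta\in\NN^{A^*},\ |\beta|<\kappa}\frac{(-1)^{|\beta|}}{(\kappa-1-|\beta|)!}\prod_{c\in A^*}\binom{\kappa-1+\beta_c}{\beta_c}t_c^{\kappa+\beta_c}.$$
Here and below, $|\beta|$ is the sum of the coordinates of a vector $\beta$. For $m\ge1$, define
\begin{equation}\label{integral}
I_{K,j}(m)=\sum_{b\in A}\int_{\Delta_A^j\times[0,r]^{A^*}}\psi^b_{A,j}(u,y)\,\omega_K(u^1)\cdots\omega_K(u^j)\,\cB(F_K^m)(y)\,du\,dy.
\end{equation}

\begin{Corollary}\label{main}
For every $G$ and $n>k$, the degree of $X_{G,n}$ is given by \eqref{formula}.
\end{Corollary}
\begin{proof}
Apply Theorem~\ref{weighted} with all $\varphi_i=1$, and Lemma~\ref{index}. There are $\binom nj$ sets $J$ of size $j$, and $|G/K|^{n-j-1}$ tuples $a$ with a given sum.
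\end{proof}

\begin{Example}
If $q$ is prime, then only $K=0$ occurs, and $-I_{0,j}(m)$ is the sum over $b$ of the integrals of $\prod_c\big(y_c^{m-1}/(m-1)!\big)$ over the complements of the $Q_j(\{b\})$ in $\Delta_G^j\times\RR^d_{\ge0}$. For $G=\ZZ_2$ we have $k=1$, $I_{0,0}(n)=-1/n!$ and $I_{0,1}(n-1)=-2/n!$. Then \eqref{formula} gives $n!/2-2^{n-2}$, in agreement with \cite{claw}.
\end{Example}

\begin{Corollary}\label{rec}
For every $G$, the sequence $\deg X_{G,n}$ satisfies a linear recurrence with polynomial coefficients.
\end{Corollary}
\begin{proof}
Such sequences are closed under sums, products, shifts and changes of finitely many terms, so it suffices to treat $I_{K,j}(m)$. Let $M(t)$ be the entire function obtained from \eqref{integral} by replacing $\cB(F_K^m)(y)$ with $e^{\langle t,y\rangle}$. It is the Laplace transform of a compactly supported piecewise polynomial function of $y$, with polyhedral pieces. So it is a finite sum of rational functions times exponentials of linear forms, and its Taylor series is D-finite. Coefficientwise products of D-finite series are D-finite \cite{lipshitz}. Let $H(t,z)$ be the coefficientwise product of
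$$\frac{M(t)}{1-z}\qquad\text{and}\qquad\frac{zF_K(t)}{(1-zF_K(t))\prod_ct_c}.$$
The coefficient of $z^m$ in $H$ is a polynomial in $t$, whose value at $t=(1,\dots,1)$ is $I_{K,j}(m)$. The series $H$ satisfies a nonzero linear differential equation in $z$ with coefficients polynomial in $t,z$. For each $c$ in turn, divide the coefficients by their largest common power of $t_c-1$ and set $t_c=1$. We obtain a nonzero linear differential equation for $\sum_mI_{K,j}(m)z^m$, and hence a recurrence.
\end{proof}

\section{Phylogenetic degrees of \texorpdfstring{$X_{G,T}$}{X(G,T)}}\label{trees}

We pass volumes of fibers up the tree, as is done for numbers of lattice points in \cite{bw,dbm}. Theorem~\ref{weighted} lets us cross a node of large valency efficiently.

For an edge $\eps$, let $T_\eps$ consist of $\eps$ and the $m_\eps$ edges below it. Let $\varphi_\eps(x)$ be the volume of the fiber of $P_{G,T_\eps}$ over $x^\eps=x\in\Delta_G$. If $m_\eps=0$, put $\varphi_\eps=1$.

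\begin{Lemma}\label{fiber}
Let $D=dm_\eps$. Then $\varphi_\eps=\sum_{|\alpha|=D}n_\alpha x^\alpha/\alpha!$ with integers $0\le n_\alpha\le D!$. If $\eps_1,\dots,\eps_{n-1}$ are the edges directly below $\eps$, then for every $\alpha\in\NN^G$,
\begin{equation}\label{moments}
\int_{\Delta_G}x^\alpha\varphi_\eps(x)\,dx=\int_{P_{G,n}}\varphi_{\eps_1}(x^1)\cdots\varphi_{\eps_{n-1}}(x^{n-1})\prod_g(x^n_{-g})^{\alpha_g}\,dx.
\end{equation}
\end{Lemma}
\begin{proof}
Every vertex of $P_{G,T_\eps}$ lies over a vertex of $\Delta_G$. So the fiber over $x$ is the Minkowski sum $\sum x_gR_g$, where the fiber $R_g$ over $e_g$ is a lattice polytope in $[0,1]^D$. The numbers $n_\alpha$ are the mixed volumes of the $R_g$, multiplied by $D!$. Formula \eqref{moments} follows from the node-by-node description of $P_{G,T_\eps}$ and Fubini's theorem.
\end{proof}

\begin{Theorem}\label{polytime}
For fixed $G$, one can compute $\deg X_{G,T}$ in time polynomial in $|E|$.
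\end{Theorem}
\begin{proof}
We compute the $\varphi_\eps$ from the leaves towards the root. Integrating the last one over $\Delta_G$ gives $V(P_{G,T})$, and Lemma~\ref{index} gives the degree. By Lemma~\ref{fiber}, each $\varphi_\eps$ has polynomially many coefficients, of polynomial bit length. The monomials of degree $D$ are linearly independent on $\Delta_G$, so their Gram matrix is invertible. Thus we find $\varphi_\eps$ from the numbers \eqref{moments} with $|\alpha|=D$ by solving a rational linear system of polynomial size.

If $n\le k$, the right side of \eqref{moments} is an integral over one of finitely many fixed polytopes. If $n>k$, Theorem~\ref{weighted} reduces it to $O(n^k)$ integrals over fixed rational polytopes. The sum over $a$ in that theorem is the coefficient of $-b$ in the product of the elements $\sum_{c\in G/K}F_c(\varphi_i^K)\cdot c$, $i\notin J$, of the group ring of $G/K$ over $\mathbb Q[t]$. All polynomials involved have a bounded number of variables and degree $O(|E|)$. They can therefore be expanded in polynomial time, and integrated over fixed rational simplices by an affine substitution and Dirichlet's integral.
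\end{proof}

\section{Phylogenetic degrees of \texorpdfstring{$X_{\ZZ_4,n}$}{X(Z4,n)}}\label{z4}

For $\ZZ_4$, a direct subdivision gives a closed formula for all $n\ge3$. Let $P'$ be the convex hull of the vertices of $\Delta_{\ZZ_4}^n$ with even sum. We will see that $P'\setminus P_{\ZZ_4,n}$ consists of copies of just two polytopes.

We forget the coordinates $x^i_0$, and write $a_i,b_i,c_i$ for the unit vectors of $x^i_1,x^i_2,x^i_3$. Within one expression, the indices $i,j,l$ are distinct. Put
$$h=2^n-2n,\qquad U_\tau=\sum_{i=0}^{n-1}\binom{n-1+i}i\tau^{n-i}.$$
The polytope $\conv\{0,a_i+a_j\}\subset\RR^n$ has lattice volume $h$: it is obtained from $\conv\{0,2a_i\}$ by removing $n$ simplices of lattice volume $2$.

\begin{Lemma}\label{R}
The polytope $R=\conv\{a_i,\ a_i+b_j,\ a_i+a_j+a_l\}\subset\RR^{2n}$ has lattice volume $U_3-U_1-n2^{n+1}-n^3+3n^2$.
\end{Lemma}
\begin{proof}
Write points as $\sum\xi_ia_i+\sum\eta_ib_i$, and put $\ell_\tau=|\eta|+(|\xi|-|\eta|)/\tau$. Let $C$ be the cone generated by the $a_i$ and $a_i+b_j$. By Hall's theorem, it is given by
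$$\xi,\eta\ge0,\qquad|\eta|\le|\xi|,\qquad\xi_i+\eta_i\le|\xi|\ \text{ for all }i.$$
For a cone $C'$ on which $\ell_\tau$ is positive away from $0$, let $m_\tau(C')=\int_{C'}e^{-\ell_\tau}$. This is the lattice volume of $C'\cap\{\ell_\tau\le1\}$. Without the last $n$ inequalities, the value would be
$$\int_0^\infty\!\!\int_0^\infty\frac{(s+t)^{n-1}t^{n-1}}{(n-1)!^2}\,e^{-t-s/\tau}\,ds\,dt=U_\tau.$$
These inequalities remove $n$ cones with disjoint interiors. The $i$-th is generated by the lattice basis $a_i$, $a_i+b_i$, $a_i+b_j$, $a_j+b_i$ ($j\ne i$), and has $m_\tau=\tau$. So $m_\tau(C)=U_\tau-\tau n$.

Let $\widehat R=\conv(0,R)$. Since $C\cap\{\ell_1=1\}\subset R\subset C\cap\{\ell_1\ge1\}$, we have $V_{\ZZ^{2n}}(R)=V_{\ZZ^{2n}}(\widehat R)-m_1(C)$. The facets of $\widehat R$ that avoid $0$ correspond to the vertices of the polyhedron
$$\alpha_i\le1,\qquad\alpha_i+\beta_j\le1,\qquad\alpha_i+\alpha_j+\alpha_l\le1.$$
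A vertex is coordinatewise maximal. If $\alpha_1\ge\dots\ge\alpha_n$, this forces
$$\beta_1=1-\alpha_2,\qquad\beta_2=\dots=\beta_n=1-\alpha_1,\qquad\alpha_3=\dots=\alpha_n=\min(\alpha_2,1-\alpha_1-\alpha_2).$$
This point is feasible whenever $1\ge\alpha_1\ge\alpha_2$, and it depends affinely on $(\alpha_1,\alpha_2)$ on each side of the line $\alpha_1+2\alpha_2=1$. So at a vertex, $(\alpha_1,\alpha_2)$ is $(\frac13,\frac13)$, $(1,0)$ or $(1,1)$.

Triangulate the corresponding facets. The cones over the simplices subdivide $C$. We have $\ell_3(a_i)=\frac13$, and $\ell_3=1$ at all other vertices of $R$. So a simplex with absolute determinant $D$ and with $t$ vertices among the $a_i$ contributes $D$ to $V_{\ZZ^{2n}}(\widehat R)$ and $3^tD$ to $m_3(C)$. We add up the excess $(3^t-1)D$ for each type of facet.
\begin{itemize}
\item The facet of type $(\frac13,\frac13)$ contains no $a_i$ and has no excess.
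\item There are $n$ facets of type $(1,0)$. One has vertices $a_1$, $a_1+b_j$, $a_j+b_1$, $a_1+a_j+a_l$ with $j,l\ge2$. It is an iterated pyramid with apexes $a_1$ (the only vertex with $\ell_3\neq1$) and $a_1+b_j$. Modulo the apexes, the other vertices are the sums of two distinct vectors among $b_1,a_2,\dots,a_n$. The determinants add up to $h$, and the excess is $2h$.
\item There are $\binom n2$ facets of type $(1,1)$. One is the iterated pyramid with apexes $a_1+b_2$, $a_2+b_1$, $a_1+a_2+a_l$ over the prism $\conv(a_1,a_2)+\conv(0,b_3,\dots,b_n)$. The staircase triangulation has $n-1$ simplices with $D=1$. All contain $a_1$, and exactly one contains $a_2$. The excess is $8+2(n-2)=2n+4$.
\end{itemize}
Hence $V_{\ZZ^{2n}}(R)=(U_3-3n)-2nh-\binom n2(2n+4)-(U_1-n)$, which is the stated number.
\end{proof}

\begin{Theorem}\label{z4volume}
We have $V_{\ZZ^{3n}}(P')-V_{\ZZ^{3n}}(P_{\ZZ_4,n})=4^{n-1}\big(h^2+2V_{\ZZ^{2n}}(R)\big)$.
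\end{Theorem}
\begin{proof}
Take the regular subdivision of $P'$ with height $0$ at the vertices of sum $0$ and height $1$ at the $4^{n-1}$ vertices of sum $2$. Call the latter \emph{high}. A cell is given by an affine function $f$ with $f\ge0$ at the high vertices and $f\ge1$ at the others, and it is spanned by the vertices where equality holds. One maximal cell is $P_{\ZZ_4,n}$, and each of the others contains a high vertex.

Translate the labels so that a given high vertex becomes $0$. The high vertices now have sum $0$. A tuple with even sum splits into entries $2$ and pairs of odd entries. So the maximal cells through $0$ correspond to the vertices of the polyhedron
$$\beta_i\ge1,\qquad\alpha_i+\alpha_j\ge0,\qquad\gamma_i+\gamma_j\ge0,\qquad\alpha_i+\gamma_j\ge-1,$$
where $f(a_i)=\frac12+\alpha_i$, $f(b_i)=\beta_i$ and $f(c_i)=\frac12+\gamma_i$. At a vertex all $\beta_i=1$.

Let $u_i\in\RR^n$ have entry $-1$ at $i$ and $1$ elsewhere. For a feasible point, put $s=\max(0,-\min\alpha)$ and $t=\max(0,-\min\gamma)$. Then $(\alpha,\gamma)\ge(su_i,tu_{i'})$ for some $i,i'$. If $s+t>1$, the last inequalities allow us to take $i=i'$. Say $s\ge t$, and put $t'=\max(t,s-1)$. Then
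$$(\alpha,\gamma)\ge(s-t')(u_i,0)+t'(u_i,u_i),\qquad0\le s-t'\le1,$$
and $(u_i,u_i)$ is a recession direction. In all cases, $(\alpha,\gamma)$ is a recession direction plus a convex combination of the feasible points $(0,0)$, $(u_i,0)$, $(0,u_i)$. So these are the only possible vertices.

The point $(0,0)$ gives the cell $\conv\{0,\,a_i+a_j,\,b_i,\,c_i+c_j\}$. It has one high vertex, and its lattice volume is $h\cdot1\cdot h$ by the product rule \cite[Corollary 4.6]{claw}.

For $(0,u_i)$, add $1$ to the label at position $i$. Then $f=\frac12\big(\sum_j(x^j_1+2x^j_2+3x^j_3)-1\big)$, and the high vertices have sum $1$. The cell is $\conv(R,c_1,\dots,c_n)$. It has lattice volume $V_{\ZZ^{2n}}(R)$ and has $n$ high vertices $a_1,\dots,a_n$. The case $(u_i,0)$ is symmetric under $g\mapsto-g$. So there are $4^{n-1}\cdot2n/n$ cells of this kind.
\end{proof}

\begin{Corollary}\label{degz4}
For $n\ge3$, the degree of $X_{\ZZ_4,n}$ is given by \eqref{z4formula}. In particular, it is $120$ for $n=3$ and $78016$ for $n=4$.
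\end{Corollary}
\begin{proof}
The polytope $P'$ is the preimage of $P_{\ZZ_2,n}$ under the map that adds the coordinates in pairs. By \cite[Lemmas 4.2 and 4.7]{claw}, which involve only this pairing of the coordinates, its lattice volume is
$$\frac{(3n)!}{6^n}-2^{n-1}\sum_{i=0}^n(-2)^i\binom ni\frac{(3n)!}{(2n+i)!}.$$
Apply Theorem~\ref{z4volume} and Lemma~\ref{R}, and divide by $4$.
\end{proof}

\section{Asymptotics of phylogenetic degrees}\label{asym}

By Lemma~\ref{index}, $\delta_{G,n}$ is the probability that a uniform point $x\in\Delta_G^n$ lies outside $P_{G,n}$. Call a tuple $f$ of functions $f_i:G\to[0,1]$ a \emph{cover} if each $f_i$ has a zero and $\sum f_i(g_i)\ge1$ whenever $\sum g_i=0$. Write $\langle f,x\rangle=\sum_{i,g}f_i(g)x^i_g$.

We have $x\notin P_{G,n}$ if and only if $\langle f,x\rangle<1$ for some cover $f$. To obtain a cover from a separating inequality, subtract the minimum from each $f_i$, scale the right side to $1$, and replace values greater than $1$ by $1$.

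Let $f$ be a cover and $i\ne j$. Fixing the other entries at zeros of their functions, we find $g_0\in G$ with
\begin{equation}\label{pair}
f_i(g)+f_j(g_0-g)\ge1\quad\text{for all }g\in G.
\end{equation}

\begin{Lemma}\label{tripod}
There is an absolute constant $c_1>0$ such that $\delta_{G,3}\le e^{-c_1q}$ whenever $q$ is large enough.
\end{Lemma}
\begin{proof}
Write $x^i=w^i/|w^i|$, where the $w^i_g$ are independent exponential variables of mean $1$. For a nonnegative array $z$, let $\Lambda(z)$ be the minimum of $\langle f,z\rangle/q$ over all covers. This function is monotone and superadditive, and changing one entry by $t$ changes it by at most $|t|/q$. Put $u=\min(w,\frac14)$ and $v=\min(w,4)-u$, entrywise.

Adding \eqref{pair} over all $g$ and all three pairs shows that $\Lambda\ge\frac32$ on the array of ones. Hence
$$\EE\Lambda(u)\ge\tfrac38-3\,\EE\big(\tfrac14-u^1_0\big)=\tfrac{21}8-3e^{-1/4}.$$

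The entries of $v$ have mean $m=e^{-1/4}-e^{-4}$. Put $\rho_1(g)=\frac1q\sum_{g_2+g_3=-g}v^2_{g_2}v^3_{g_3}$, and define $\rho_2,\rho_3$ symmetrically. Each $\rho_i(g)$ is an average of $q$ independent bounded variables of mean $m^2$, so $\EE|\rho_i(g)-m^2|=O(q^{-1/2})$. Multiply the inequalities defining a cover by $v^1_{g_1}v^2_{g_2}v^3_{g_3}/q$ and add them. This gives $\sum_{i,g}f_i(g)v^i_g\rho_i(g)\ge\sum_gv^1_g\rho_1(g)$, and therefore
$$m^2\Lambda(v)\ge\frac1q\sum_gv^1_g\rho_1(g)-\frac4q\sum_{i,g}|\rho_i(g)-m^2|.$$
Thus $\EE\Lambda(v)\ge m-O(q^{-1/2})$.

Since $\frac{21}8-2e^{-1/4}-e^{-4}>1.049$, we have $\EE\Lambda(u+v)\ge1.04$ for large $q$. Each of the $3q$ variables $w^i_g$ affects $\Lambda(u+v)$ by at most $4/q$. By the bounded differences inequality \cite{mcdiarmid} and Chernoff's bound, outside an event of probability exponentially small in $q$ we have $\Lambda(w)\ge\Lambda(u+v)\ge1.02$ and $|w^i|\le1.02q$ for all $i$. Then $\langle f,x\rangle\ge1$ for every cover.
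\end{proof}

\begin{Theorem}\label{uniform}
There is an absolute constant $c_0>0$ such that $n^{-dn}\le\delta_{G,n}\le n^{-c_0dn}$ for all $G$ and all $n\ge3$.
\end{Theorem}
\begin{proof}
If $\sum v_i\ne0$, the indicator functions of the sets $G\setminus\{v_i\}$ form a cover, which cuts off a unit simplex. So $\delta_{G,n}\ge d!^{\,n}/(dn)!\ge n^{-dn}$.

For $S\subset G$, put $x^i(S)=\sum_{g\in S}x^i_g$. If $|S|=l$ and $0<l<q$, this variable has density at most $q^lt^{l-1}/(l-1)!$. Hence $\EE e^{-qnx^i(S)}\le n^{-l}$, which also holds for $l=0$ and $l=q$. By \eqref{pair}, the indices $i,j$ together contribute to $\langle f,x\rangle$ at least
$$O_{ij}=\min_{g_0}\sum_g\min(x^i_g,x^j_{g_0-g})=\min_{g_0,S}\Big(x^i(S)+x^j\big(g_0-(G\setminus S)\big)\Big).$$
We have $\EE e^{-qnO_{ij}}\le q2^qn^{-q}\le(4/n)^q$. If $x\notin P_{G,n}$, then $O_{12}+O_{34}+\dots<1$, so Markov's inequality gives
$$\delta_{G,n}\le e^{qn}(4/n)^{q\lfloor n/2\rfloor}.$$
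This is at most $n^{-qn/4}$ when $n$ exceeds an absolute constant $n_0$.

If $x^1,x^2,x^3$ can be coupled so as to have any prescribed sum, then $x\in P_{G,n}$. Hence $\delta_{G,n}\le q\,\delta_{G,3}$, and Lemma~\ref{tripod} settles the case of $n\le n_0$ and large $q$. Finitely many pairs $(G,n)$ remain, and for them $\delta_{G,n}<1$ by Lemma~\ref{index}.
\end{proof}

For a prime $p$, define Gomory's function $\gamma:\ZZ_p\to[0,1]$ by $\gamma(c)=c/(p-1)$ for $c=0,\dots,p-1$. The second term of the asymptotics comes from the following theorem of Basu, Conforti, Di Summa and Zambelli.

\begin{Theorem}[{\cite[Theorem 2.2]{bcdz}}]\label{cut}
Let $\nu:\ZZ_p\to\RR_{\ge0}$ be subadditive, with $\nu(0)=0$ and $\nu(p-1)\ge1$. Then $\prod_{c\ne0}\nu(c)\ge\prod_{c\ne0}\gamma(c)$, with equality only if $\nu=\gamma$.
\end{Theorem}

In \cite{bcdz} this is stated for minimal valid functions. Every $\nu$ as above is valid, and so dominates a minimal one.

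\begin{Theorem}\label{second}
For fixed $G$ and $n\to\infty$, formula \eqref{asymptotic} holds.
\end{Theorem}
\begin{proof}
Let $p,\kappa,s$ be as in \eqref{asymptotic}, and put
$$\theta_n=\frac1{((q-\kappa)n)!}\left(\frac{d!}{(\kappa-1)!\prod_{c\ne0}\gamma(c)^\kappa}\right)^n.$$
Call a quantity \emph{negligible} if it is $o(p^n\theta_n)$. Let $\nu:G\to\RR_{\ge0}$ have $\zeta$ zeros, where $0<\zeta<q$. The vector $z^i$ of the coordinates of $x^i$ outside the zeros has density $\frac{d!}{(\zeta-1)!}(1-|z^i|)^{\zeta-1}$ on the simplex $|z^i|\le1$. So if $f_1,\dots,f_m$ are translates of $\nu$, then
\begin{equation}\label{basic}
\Pr\Big(\sum_{i\le m}\sum_gf_i(g)x^i_g<t\Big)\le\frac{t^{(q-\zeta)m}}{((q-\zeta)m)!}\Bigg(\frac{d!}{(\zeta-1)!\prod_{\nu(g)\ne0}\nu(g)}\Bigg)^m.
\end{equation}
For fixed $\nu$ and $t\le1$, and for $m=n-O(1)$, this has two consequences.
\begin{itemize}
\item[(i)] If $\zeta<\kappa$, then $e^{O(n)}$ such events have negligible total probability.
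\item[(ii)] If $\zeta=\kappa$, and either $t<1$ or $\prod_{\nu(g)\ne0}\nu(g)>\prod_{c\ne0}\gamma(c)^\kappa$, then $p^nn^{O(1)}$ such events have negligible total probability.
\end{itemize}

\emph{The main events.} Take a surjective homomorphism $\chi:G\to\ZZ_p$ and $v\in\ZZ_p^n$ with $\sum v_i=1$. Then $f_i(g)=\gamma(\chi(g)-v_i)$ is a cover. We call $\langle f,x\rangle<1$ a \emph{main event}. There are $sp^{n-1}$ pairs $(\chi,v)$. Each main event has probability
$$\theta_n\,\EE\prod_i(1-|z^i|)^{\kappa-1}\mathbf 1_{|z^i|\le1},$$
where $z$ is now uniform in the simplex $\{z\ge0:\langle f,z\rangle\le1\}\subset\RR^{(q-\kappa)n}$. The numbers $f_i(g)z^i_g$, together with $1-\langle f,z\rangle$, are distributed as independent exponential variables divided by their sum. Thus, in probability, $\max_i|z^i|\to0$ and
$$\sum_i|z^i|\to\frac\kappa{q-\kappa}\sum_{c\ne0}\frac1{\gamma(c)}=1+\frac12+\dots+\frac1{p-1}.$$
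By bounded convergence, the sum of the probabilities of the main events is asymptotic to the right side of \eqref{asymptotic}.

\emph{Their intersections.} Let $f,f'$ come from different pairs $(\chi,v)$, $(\chi',v')$, and let $\bar f=(f+f')/2$. On the intersection of the two events, $\langle\bar f,x\rangle<1$. If $\bar f_i$ has no zero, then $\bar f_i\ge\frac1{2(p-1)}$, so we may assume that there are fewer than $2p$ such indices. Every other $\bar f_i$ is a translate of $\nu=(\gamma\circ\chi+\gamma\circ\chi')/2$. If $\ker\chi\ne\ker\chi'$, then (i) applies. If the kernels agree, then $v_i$ determines $v'_i$ at all but fewer than $2p$ indices, so there are $p^nn^{O(1)}$ pairs to consider. For $\chi\ne\chi'$, (ii) applies by the inequality of arithmetic and geometric means. For $\chi=\chi'$, some $\bar f_i$ has no zero, and (ii) applies with $t=1-\frac1{2(p-1)}$. So the pairwise intersections have negligible total probability.

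\emph{The other points.} Let $x\notin P_{G,n}$. Take a cover $f$ with $\langle f,x\rangle<1$, and a zero $a_i$ of each $f_i$. Apply Lemma~\ref{local}(a) with $A=G$ and $L=0$ at the vertex $(a_i)$. It gives a set $J$ of size $k$ with $h_J(f)=h_{[n]}(f)\ge1$. Restrict $a$ to $[n]\setminus J$. Then $x\notin Q^0_{J,a}$, so $(x^J,y)\notin Q_k(\{b\})$ in the notation of Lemma~\ref{merge}.

The polyhedra $Q_k(\{b\})$, $b\in G$, are cut out of $\Delta_G^k\times\RR^d_{\ge0}$ by a finite list of inequalities, independent of $n$. These can be written as
$$\sum_{i\in J}\sum_g\tilde f_i(g)x^i_g+\sum_{c\neq0}\nu(c)y_c\ge1,\qquad\min\tilde f_i=0,\quad\nu\ge0.$$
Replacing $\nu(g)$ by $\min\{\sum\nu(c)y_c:y\in\NN^d,\ \sum y_cc=g\}$ strengthens such an inequality and keeps it valid. So we may assume that $\nu$ is subadditive and $\nu(0)=0$. For $i\in J$, now let $a_i$ be a zero of $\tilde f_i$, and put $b'=b-\sum_{i\in J}a_i$. Validity gives
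\begin{equation}\label{valid}
\nu(b')\ge1,\qquad\tilde f_i(a_i+g)+\nu(b'-g)\ge1.
\end{equation}
The zeros of $\nu$ form a proper subgroup $K$, and $\nu$ is constant on its cosets. A point violating the inequality satisfies $\sum_{i\notin J}\sum_g\nu(g-a_i)x^i_g<1$. As $J$ and $a$ vary, there are at most $n^k|G/K|^n$ such events.

If $|K|<\kappa$, they are negligible by (i). Otherwise $K$ is the kernel of a homomorphism $\chi:G\to\ZZ_p$ with $\chi(b')=p-1$. If $\nu\ne\gamma\circ\chi$, they are negligible by Theorem~\ref{cut} and (ii). If $\nu=\gamma\circ\chi$, then \eqref{valid} gives $\tilde f_i(a_i+g)\ge\gamma(\chi(g))$. Moreover $\sum_{i=1}^n\chi(a_i)=-\chi(b')=1$, so $x$ lies in a main event. Thus the points outside $P_{G,n}$ that lie in no main event have negligible probability, and the Bonferroni inequalities finish the proof.
\end{proof}

\begin{Remark}
For $\ZZ_2$ and $\ZZ_3$, the formulas of \cite{claw} express the integer $(dn)!/d!^{\,n}-q\deg X_{G,n}$ as a finite sum of terms $R_i(n)\alpha_i^n$ with polynomials $R_i$. No such formula exists for $\ZZ_p$ with $p\ge5$ prime. By Fatou's lemma on rational power series with integer coefficients, the $\alpha_i$, and hence the growth rate $\max|\alpha_i|$, would be algebraic integers. By Theorem~\ref{second}, the growth rate is $p(p-1)^{p-1}/(p-1)!$. This rational number is not an integer, since $p-2$ is coprime to $p(p-1)$.
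\end{Remark}

\begin{thebibliography}{99}
\bibitem{barvinok} A. Barvinok, \emph{Integer points in polyhedra}, European Mathematical Society, 2008.
\bibitem{bcdz} A. Basu, M. Conforti, M. Di Summa, G. Zambelli, \emph{Optimal cutting planes from the group relaxations}, Math. Oper. Res. 44 (2019); numbering as in arXiv:1710.07672.
\bibitem{bw} W. Buczy\'nska, J. A. Wi\'sniewski, \emph{On geometry of binary symmetric models of phylogenetic trees}, J. Eur. Math. Soc. 9 (2007), 609--635.
\bibitem{claw} R. A. Dinu, M. Vodi\v{c}ka, \emph{Phylogenetic degrees for claw trees}, arXiv:2303.16812.
\bibitem{jc} R. A. Dinu, M. Vodi\v{c}ka, \emph{Phylogenetic degrees for Jukes-Cantor model}, arXiv:2405.20184.
\bibitem{dbm} M. Donten-Bury, M. Micha{\l}ek, \emph{Phylogenetic invariants for group-based models}, J. Algebr. Stat. 3 (2012), 44--63.
\bibitem{ggs} L. D. Garc\'ia Puente, M. Garrote-L\'opez, E. Shehu, \emph{Computing algebraic degrees of phylogenetic varieties}, Algebr. Stat. 14 (2023); arXiv:2210.02116.
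\bibitem{gomory} R. E. Gomory, \emph{Some polyhedra related to combinatorial problems}, Linear Algebra Appl. 2 (1969), 451--558.
\bibitem{lipshitz} L. Lipshitz, \emph{The diagonal of a D-finite power series is D-finite}, J. Algebra 113 (1988), 373--378.
\bibitem{mcdiarmid} C. McDiarmid, \emph{On the method of bounded differences}, in: Surveys in Combinatorics 1989, Cambridge University Press, 148--188.
\bibitem{rh} E. Rosnes, M. Helmling, \emph{Adaptive linear programming decoding of nonbinary linear codes over prime fields}, arXiv:1708.06959.
\bibitem{stanley} R. P. Stanley, \emph{Enumerative combinatorics, Vol. 1}, 2nd ed., Cambridge University Press, 2012.
\bibitem{sturmfels} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, American Mathematical Society, 1996.
\bibitem{ss} B. Sturmfels, S. Sullivant, \emph{Toric ideals of phylogenetic invariants}, J. Comput. Biol. 12 (2005), 204--228.
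\end{thebibliography}

\end{document}
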